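# Bottleneck stability in n parameters: the optimal constant is linear in n

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that signed persistence diagrams of finitely presented $n$-parameter persistence modules are bottleneck stable with constant $2n-1$. The best previous constant was $(2n-1)^2$. The new constant is optimal for $n\le 2$, and we show that no constant below $n$ is possible, for any $n$ and any field. For multigraded Betti numbers we replace the constant $n^2-1$ by $n+1$ and prove the lower bound $\lfloor n/2\rfloor$. The lower-bound construction also disproves Bjerkevik's conjecture on constrained invertibility problems.

## 1. Introduction

### 1.1 Setting

Fix a field $\mathbb K$. A *module* is a finitely presented functor from the poset $\mathbb R^n$ to $\mathbb K$-vector spaces. Write $\mathbf 1=(1,\dots,1)$ and $M[\varepsilon](x)=M(x+\varepsilon\mathbf 1)$, and let $\eta_\varepsilon:M\to M[\varepsilon]$ be the structure morphism. We suppress shifts when composing morphisms.

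An *$\varepsilon$-interleaving* is a pair of morphisms $M\to N[\varepsilon]$ and $N\to M[\varepsilon]$ whose two composites are $\eta_{2\varepsilon}$. The infimum of such $\varepsilon$ is $d_I(M,N)$.

A *$\delta$-matching* between finite multisets of modules is a partial bijection in which matched modules are $\delta$-interleaved and unmatched modules are $\delta$-interleaved with $0$. The infimum of such $\delta$ is the bottleneck distance $d_B$. The *barcode* of a module is its multiset of indecomposable summands.

Let $F_a$ be the free module generated at $a$. The *hooks* are the modules $H_{a,b}=F_a/F_b$ for $a\le b$, $a\ne b$, together with $H_{a,\infty}=F_a$. We use the following theorem.

> **Hook resolutions** [BOO, BOOS]. Every module $M$ has a resolution $0\to P_{2n-2}\to\dots\to P_0\to M\to0$ by finite direct sums of hooks that stays exact under $\operatorname{Hom}(H,-)$ for every hook $H$. There is a minimal such resolution, unique up to isomorphism.

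Let $\mathcal B^+M$ and $\mathcal B^-M$ be the multisets of hooks in the even and odd terms of the minimal resolution. This pair is the *signed persistence diagram*, or *rank exact decomposition*, of $M$. Following [OS, BOOS], put
$$
d_B^{\rm rk}(M,N)=d_B\big(\mathcal B^+M\sqcup\mathcal B^-N,\ \mathcal B^-M\sqcup\mathcal B^+N\big).
$$
Define $d_B^{\beta}(M,N)$ in the same way from minimal free resolutions, which have length at most $n$ by Hilbert's syzygy theorem. It compares multigraded Betti numbers.

Gülen and McCleary [GM] define the persistence diagram of $M$ as the Möbius inversion $\partial\,\mathsf{null}_M$ of the function $\mathsf{null}_M(x,y)=\dim\ker M(x\le y)$. For $x<y$ this function equals $\dim\operatorname{Hom}(H_{x,y},M)$, so it is additive along hook resolutions. It vanishes for free modules, and for finite $b$ we have $\partial\,\mathsf{null}_{H_{a,b}}=1_{(a,b)}-1_{(b,b)}$. Thus, off the diagonal, $\partial\,\mathsf{null}_M$ is the multiplicity function of the finite hooks in $\mathcal B^+M$ minus that of the finite hooks in $\mathcal B^-M$.

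For $n\ge2$ the two parts must be kept separate, because cancelling their common hooks destroys bottleneck stability [BOOS].

### 1.2 Previous results

The main stability theorem of [GM] is $d_B\le d_I$ for one-parameter diagrams, a result going back to [CEH, CCGGO]. Their paper leaves its multiparameter extension as a problem. The best previous results known to me are the following; see also the survey [BBS].

- Bjerkevik [B1] proved $d_B\le(2n-1)d_I$ for direct sums of rectangle modules, and $d_B\le(n-1)d_I$ for free modules when $n\ge2$.
- Oudot and Scoccola [OS] proved $d_B^\beta\le(n^2-1)d_I$ for $n\ge2$.
- Botnan, Oppermann, Oudot and Scoccola [BOOS] proved $d_B^{\rm rk}\le(2n-1)^2d_I$. They obtained $2n-1$ when both modules are direct sums of hooks.
- The ratio $3$ occurs for rectangles and for hooks when $n=2$ [B1, BOOS]. I know of no larger published ratio for any of these inequalities, in any dimension.

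Two recent results achieve constant $1$ by changing one of the distances. Asashiba and Patel [AP] compare whole complexes and allow padding by contractible complexes. Ali and Needham [AN] replace $d_I$ by its intrinsic metric on rectangle-decomposable modules.

### 1.3 New results

**Theorem A.** For all modules $M,N$ over $\mathbb R^n$,
$$
d_B^{\rm rk}(M,N)\le(2n-1)\,d_I(M,N),\qquad d_B^\beta(M,N)\le(n+1)\,d_I(M,N).
$$

For $n=1$ the negative parts are empty, and the first inequality contains the stability theorem of [GM].

**Theorem B.** Let $\mathbb K$ be any field, $n\ge1$, and $\varepsilon>\frac1{2n}$. Each of the following classes contains two $\varepsilon$-interleaved modules whose barcodes are at bottleneck distance at least $\frac12$:

1. free modules over $\mathbb R^{2n}$;
2. direct sums of hooks over $\mathbb R^n$;
3. direct sums of rectangle modules over $\mathbb R^n$;
4. direct sums of indicator modules of upsets of $\mathbb R^2$.

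The optimal constants in $n$ parameters are therefore determined up to a factor of about two.

| Objects compared | Previous upper bound ($n\ge2$) | Range now known |
|---|---|---|
| Signed persistence diagrams | $(2n-1)^2$ | $[\,n,\ 2n-1\,]$ |
| Multigraded Betti numbers | $n^2-1$ | $[\,\lfloor n/2\rfloor,\ n+1\,]$ |
| Sums of rectangles, or of hooks | $2n-1$ | $[\,n,\ 2n-1\,]$ |
| Free modules | $n-1$ | $[\,\lfloor n/2\rfloor,\ n-1\,]$ |

Combined with the known example of ratio $3$, Theorem A shows that the optimal constant for two-parameter signed persistence diagrams is exactly $3$.

Our construction also settles a conjecture. A *constrained invertibility (CI) problem* is a directed bipartite graph with two sides of equal size. A *solution* is a pair of mutually inverse matrices, one for each direction, whose nonzero entries lie on edges. A solution is *simple* if it consists of permutation matrices. The *$c$-weakening* has an edge $v\to w$ between opposite sides whenever the original graph has a directed path of length at most $c$ from $v$ to $w$. Bjerkevik conjectured that, for some constant $c$, the $c$-weakening of every solvable CI problem has a simple solution [B2, Conjecture 6.10].

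**Corollary C.** Over every field, no such constant $c$ exists.

Section 2 proves Theorem A. Sections 3 and 4 prove Theorem B and Corollary C, and are independent of Section 2.

## 2. The upper bounds

The proofs in [OS, BOOS] lose one factor for the length of the resolution and a second factor in Bjerkevik's matching argument. That argument orders summands by the sum of their coordinates and applies Hall's theorem [B1]. We subtract a multiple of the homological degree from the coordinate sum. The product of the two losses then becomes their maximum.

We treat the *hook case* and the *free case* together. Let $M$ and $N$ be $\varepsilon$-interleaved. Let $P_\bullet$ and $Q_\bullet$ be their minimal resolutions of the relevant kind. Both have length at most $D$, where $D=2n-2$ in the hook case and $D=n$ in the free case. Put $C_\bullet=P_\bullet\oplus Q_\bullet$, with differential $d$.

### 2.1 Lifting the interleaving

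The following lemma is a form of the persistent Schanuel lemma of [OS]. We prove it by the method of higher homotopies of Shamash and Eisenbud [E].

**Lemma 1.** There are morphisms $T_j:C_k\to C_{k+j-1}[j\varepsilon]$, for $j\ge0$, such that
$$
\sum_{i+j=\ell}T_iT_j=\begin{cases}\eta_{2\varepsilon}&\text{if }\ell=2,\\0&\text{otherwise.}\end{cases}\tag{1}
$$
The morphism $T_j$ preserves $P$ and $Q$ for even $j$ and exchanges them for odd $j$. It vanishes for $j>D+1$.

*Proof.* Shifts of hooks are hooks, and shifts of free modules are free. So any morphism from $C_k$ to a shift of $C_l$ that is killed by $d$ lifts to the same shift of $C_{l+1}$. For $l=0$, use the augmentation in place of $d$.

Put $T_0=d$. Lift the two interleaving morphisms to a chain map $\varphi:C\to C[\varepsilon]$ exchanging $P$ and $Q$, and put $T_1=(-1)^k\varphi$ on $C_k$. Then (1) holds for $\ell=0,1$.

Let $\ell\ge2$, and suppose $T_0,\dots,T_{\ell-1}$ satisfy the identities with index below $\ell$. Let $\Theta$ be the right side of (1) minus $\sum_{0<i<\ell}T_iT_{\ell-i}$. Consider the sum of all $T_hT_iT_j$ with $h+i+j=\ell$ and $h,i,j<\ell$. Bracket it in the two possible ways. The earlier identities and the naturality of $\eta$ give $d\Theta=\Theta d$.

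We solve $dT_\ell=\Theta-T_\ell d$ on $C_k$ by induction on $k$. On $C_0$, the map $\Theta$ is killed by $d$ if $\ell>2$. If $\ell=2$, it equals $\eta_{2\varepsilon}-\varphi^2$ and is killed by the augmentation. For $k>0$,
$$
d(\Theta-T_\ell d)=\Theta d-(\Theta-T_\ell d)d=0 .
$$
The required lift therefore exists at each step. Lifting separately on $P$ and $Q$ gives the stated behaviour on the two summands. Finally, the target of $T_j$ is zero when $j>D+1$. ∎

### 2.2 An order on the summands

Let $V$ index the indecomposable summands of $C_\bullet$. The summand $v$ is a hook $H_v=H_{a_v,b_v}$ in homological degree $k(v)$. Let $V^+$ index the summands of $P_{\rm even}\oplus Q_{\rm odd}$, and $V^-$ the others. Every $T_j$ exchanges $V^+$ and $V^-$.

For $v,w\in V$, put $j=k(w)-k(v)+1$. The component $H_v\to H_w[j\varepsilon]$ of $T_j$ is determined by the image of the generator, which is a scalar $\tau_{wv}$. We set $\tau_{wv}=0$ if the component is zero or $j<0$. Write $v\to w$ when $\tau_{wv}\ne0$. In that case
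$$
0\le j\le D+1,\qquad a_w\le a_v+j\varepsilon\mathbf 1,\qquad b_w\le b_v+j\varepsilon\mathbf 1.\tag{2}
$$
In particular, if $b_v$ is finite then so is $b_w$.

In the hook case, put $\nu=2n$. Let $p(v)=(a_v,b_v)\in\mathbb R^\nu$ if $b_v$ is finite, and $p(v)=(a_v,a_v)$ otherwise. In the free case, put $\nu=n$ and $p(v)=a_v$. Write $\Sigma x$ for the sum of the coordinates of $x$, and define
$$
\delta=\max(\nu-1,\,D+1)\,\varepsilon,\qquad \psi(v)=\Sigma p(v)-(\nu-1)\,\varepsilon\,k(v).
$$
Thus $\delta=(2n-1)\varepsilon$ in the hook case and $\delta=(n+1)\varepsilon$ in the free case.

Define a total preorder $\preceq$ on $V$ by placing all finite hooks strictly below all infinite hooks and comparing hooks of the same type by $\psi$. Call $v$ and $w$ *close* if they have the same type and $\|p(v)-p(w)\|_\infty\le\delta$. Call $v$ *long* if $b_v=\infty$ or $\|b_v-a_v\|_\infty>2\delta$. Close hooks are $\delta$-interleaved, and a hook that is not long is $\delta$-interleaved with $0$.

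**Lemma 2.** If $v\to w$ and $v\preceq w$, then $v$ and $w$ are close.

*Proof.* By (2) and $v\preceq w$, they have the same type. Put $x=p(w)-p(v)$ and $j=k(w)-k(v)+1$. By (2), every coordinate of $x$ is at most $j\varepsilon\le\delta$. Since $\psi(w)\ge\psi(v)$, we have $\Sigma x\ge(\nu-1)(j-1)\varepsilon$. Hence every coordinate of $x$ is at least
$$
(\nu-1)(j-1)\varepsilon-(\nu-1)j\varepsilon=-(\nu-1)\varepsilon\ge-\delta .\qquad∎
$$

**Lemma 3.** If $v$ and $v'$ are long and $v\preceq v'$, then $\sum_w\tau_{v'w}\tau_{wv}$ equals $1$ if $v=v'$ and $0$ otherwise.

*Proof.* Put $\ell=k(v')-k(v)+2$. We may assume that some path $v\to w\to v'$ exists. For $v\ne v'$ there is otherwise nothing to prove. For $v=v'$ such a path exists by (1), because $\eta_{2\varepsilon}$ is nonzero on a long hook. Then $\ell\ge0$ and $a_{v'}\le a_v+\ell\varepsilon\mathbf 1$.

Apply the $(v',v)$ component of the left side of (1) to the generator of $H_v$. The result is $\sum_w\tau_{v'w}\tau_{wv}$ times the image of the generator of $H_{v'}$ at the point $a_v+\ell\varepsilon\mathbf 1$. It suffices to show that this image is nonzero, that is,
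$$
b_{v'}\not\le a_v+\ell\varepsilon\mathbf 1 .
$$

This is clear if $b_{v'}=\infty$. Otherwise we are in the hook case and both hooks are finite. Since they are long,
$$
\Sigma p(v')<2\Sigma b_{v'}-2\delta,\qquad \Sigma p(v)>2\Sigma a_v+2\delta .
$$
If $b_{v'}\le a_v+\ell\varepsilon\mathbf 1$, it follows that
$$
\psi(v')-\psi(v)<2n\ell\varepsilon-4\delta-(\ell-2)\delta=\ell\varepsilon-2\delta\le0,
$$
where the last step uses $\ell\le D+2=2n$. This contradicts $v\preceq v'$. ∎

### 2.3 Proof of Theorem A

Let $S\subseteq V^+$ be a set of long summands. Let $S'\subseteq V^-$ consist of the summands that are close to a member of $S$. Consider the $S\times S$ matrix
$$
Z_{v'v}=\sum_{w\in S'}\tau_{v'w}\tau_{wv}.
$$
Its rank is at most $|S'|$.

Suppose $v\preceq v'$ in $S$ and $v\to w\to v'$. Since the preorder is total, $v\preceq w$ or $w\preceq v'$. In either case $w\in S'$ by Lemma 2. So Lemma 3 shows that $Z$ agrees with the identity matrix at every entry with $v\preceq v'$.

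After ordering $S$ compatibly with $\preceq$, the matrix $Z$ is unitriangular. Hence $|S|\le|S'|$.

By Hall's theorem, some matching by close pairs covers all long members of $V^+$. The same argument gives one covering all long members of $V^-$. The Mendelsohn–Dulmage theorem [MD] says that two such matchings in a bipartite graph yield a single matching covering both sets. This is a $\delta$-matching between $V^+$ and $V^-$. Taking the infimum over $\varepsilon$ proves both inequalities. ∎

## 3. An involution with no short matching

A *weighted space* over $\mathbb R^\nu$ is a vector space with a fixed finite basis $V=V^+\sqcup V^-$ and a *position* map $p:V\to\mathbb R^\nu$. Members of $V^+$ are even and members of $V^-$ are odd. We also write $V$ for the space itself. An operator is *odd* if it exchanges the even and odd subspaces, and *even* if it preserves them.

The *displacement* of a matrix entry $T_{wv}$ is $p(w)-p(v)$. An operator *has shift* $a\in\mathbb R^\nu$ if every nonzero entry has displacement at most $a$ in the product order. Shifts add under composition.

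**Theorem 4.** For every $n\ge1$ and $\varepsilon>\frac1{2n}$, there is a weighted space over $\mathbb R^{2n}$ with an odd operator $T$ of shift $\varepsilon\mathbf 1$ such that:

- $T^2=1$;
- every bijection $\sigma:V^+\to V^-$ has $\|p(\sigma v)-p(v)\|_\infty\ge\frac12$ for some $v$.

We first construct an operator of small shift whose square is the identity except for entries that move far down in some coordinate. A large part of its basis has more even than odd vectors. We then correct the square by adding basis vectors far from that part.

### 3.1 An unbalanced string

**Lemma 5.** Let $m,q\ge1$ be integers and put $J=m+q$. There is a space $G=\bigoplus_{i=0}^{4J+3}G_i$, where each $G_i$ has a basis of monomials $\omega^j$ with $0\le j<\dim G_i\le m+1$, and there are operators $s,t$ on $G$, with the following properties.

1. We have $t(G_i)\subseteq G_{i+1}$ and $s(G_i)\subseteq G_{i-1}$. Both operators raise the degree in $\omega$ by at most $1$.
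2. The operator $R=st+ts-1$ preserves each $G_i$. Its only possible nonzero entries go from $\omega^m$ to $\omega^0$.
3. We have $\sum_{i=0}^{2J+1}(-1)^i\dim G_i=q$.

*Proof.* Define monic polynomials in $\mathbb K[\omega]$ by $g_0=g_1=1$ and, for $1\le j\le J$,
$$
g_{2j}=(\omega-1)\,g_{2j-1},\qquad
g_{2j+1}=\begin{cases}g_{2j}&\text{if }j\le m,\\[2pt] \big(g_{2j}-g_{2j}(0)\big)/\omega&\text{if }j>m.\end{cases}
$$
Extend the sequence by reflection: $g_i=g_{4J+3-i}$ for $2J+2\le i\le4J+3$. Let $G_i=\mathbb K[\omega]/(g_i)$, represented by the polynomials of degree less than $\deg g_i$.

The pair $(\deg g_{2j},\deg g_{2j+1})$ is $(j,j)$ for $j\le m$ and $(m+1,m)$ for $m<j\le J$. This proves property 3.

Put $\phi_i=\omega$ for even $i$ and $\phi_i=1-\omega$ for odd $i$. Fix $i$, and write $\{g_i,g_{i+1}\}=\{g,g'\}$ with $\deg g\ge\deg g'$. Reflection sends the pair starting at $i$ to the pair starting at $4J+2-i$, which has the same parity. So one of the following holds:

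- (a) $g=g'$;
- (b) $i$ is odd and $g=(\omega-1)g'$;
- (c) $i$ is even, $\deg g'=m$, and $g=\omega g'+c$ for some $c\in\mathbb K$.

Define linear maps on the chosen representatives by
$$
\begin{aligned}
\pi&:\mathbb K[\omega]/(g)\to\mathbb K[\omega]/(g'),& f&\mapsto f\bmod g',\\
\mu&:\mathbb K[\omega]/(g')\to\mathbb K[\omega]/(g),& f&\mapsto\phi_if\bmod g .
\end{aligned}
$$
Of these two maps, call $t$ the one from $G_i$ to $G_{i+1}$ and call $s$ the other. In case (a), take $t=\pi$. Property 1 is clear.

In cases (a) and (b), both maps are $\mathbb K[\omega]$-linear, and both composites are multiplication by $\phi_i$.

In case (c), $\pi\mu$ is multiplication by $\omega$. Also $\mu\pi(\omega^j)=\omega^{j+1}$ for $j<m$, while
$$
\mu\pi(\omega^m)=\omega(\omega^m-g')=(\omega^{m+1}-g)+c .
$$
So $\mu\pi$ differs from multiplication by $\omega$ only in the entry from $\omega^m$ to $\omega^0$.

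The two end spaces are zero. On every other $G_i$, the operator $st+ts$ is therefore multiplication by $\phi_i+\phi_{i-1}=1$, up to an entry of that kind. This proves property 2. ∎

We give $G_i$ the parity of $i$, so that $s$ and $t$ are odd. For fixed $m$, we have $\dim G=O(q)$.

### 3.2 Averaging shifts

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and let $a\in\mathbb R^n_{\ge0}$. An operator is *$a$-negligible* if each nonzero entry has displacement at most $a-e_i$ for some $i$, which may depend on the entry.

An *$a$-system* is a weighted space over $\mathbb R^n$ with an odd operator $T$ of shift $a/2$ such that $T^2-1$ is $a$-negligible. An $a$-system is also an $a'$-system for every $a'\ge a$. A single even basis vector with $T=0$ is an $e_i$-system for each $i$.

In tensor products, parities and positions add. We use the Koszul sign rule, so odd operators on different factors anticommute. The next construction is a variant of the tensor product of matrix factorizations [Y].

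**Lemma 6.** Let $(V_1,T_1)$ be an $a_1$-system and $(V_2,T_2)$ an $a_2$-system. Then $G\otimes V_1\otimes V_2$, with suitable positions, carries a $b$-system, where
$$
b=\frac{a_1+a_2}2+\frac2m\mathbf 1 .
$$

*Proof.* Place $\omega^j\in G_i$ at position
$$
i\,\frac{a_1-a_2}{4}+\frac jm\,\mathbf 1 .
$$
By Lemma 5, the operator $s$ has shift $(b-a_1)/2$, the operator $t$ has shift $(b-a_2)/2$, and $R$ has shift $-\mathbf 1$.

For $u=1,2$, write $T_u=X_u+Y_u$, where $X_u$ is the even-to-odd part and $Y_u$ is the odd-to-even part. Then
$$
X_u^2=Y_u^2=0,\qquad X_uY_u+Y_uX_u=1+E_u,
$$
where $E_u$ is even and $a_u$-negligible. Translate the positions of the odd basis vectors of $V_u$ by $(b-a_u)/2$. Now $X_u$ has shift $b/2$ and $Y_u$ has shift $a_u-b/2$. The displacements of the entries of $E_u$ are unchanged.

On the tensor product, define the odd operator
$$
T=(s+t)+(X_1-s^2Y_1)+(X_2-t^2Y_2).\tag{3}
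$$
Each term has shift $b/2$. For $s$ and $t$ this uses $a_1,a_2\ge0$.

The squares of the three bracketed terms are
$$
s^2+t^2+1+R,\qquad -s^2(1+E_1),\qquad -t^2(1+E_2).
$$
Write $[A,B]=AB-BA$. The three pairwise anticommutators of the bracketed terms are
$$
[s^2,t]\,Y_1,\qquad [t^2,s]\,Y_2,\qquad [s^2,t^2]\,Y_1Y_2 .
$$
Since $st+ts=1+R$, we have $[s^2,t]=[s,R]$ and $[t^2,s]=[t,R]$. Therefore
$$
T^2-1=-s^2E_1-t^2E_2+R+[s,R]Y_1+[t,R]Y_2+\big([s,R]t+t[s,R]\big)Y_1Y_2 .
$$

The first two terms are $b$-negligible, because $s^2$ has shift $b-a_1$ and $t^2$ has shift $b-a_2$. The remaining four terms have shifts
$$
-\mathbf 1,\qquad \tfrac12a_1-\mathbf 1,\qquad \tfrac12a_2-\mathbf 1,\qquad \tfrac12(a_1+a_2)-\mathbf 1 .
$$
Each of these is at most $b-e_1$, so these terms are $b$-negligible too. ∎

Now fix $n$ and $\varepsilon>\frac1{2n}$. Choose integers $k\ge1$ and then $m\ge1$ such that
$$
\varepsilon_0:=\frac12\Big(\frac1n+2^{-k}+\frac{2k}m\Big)<\varepsilon .
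$$
Take a complete binary tree of depth $k$. Put a one-vector $e_i$-system at each leaf, using each $i$ at most $\lceil2^k/n\rceil$ times. Apply Lemma 6 at each of the $r=2^k-1$ internal vertices.

The vector obtained at the root is the average of the leaf vectors plus $\frac{2k}m\mathbf 1$, which is at most $2\varepsilon_0\mathbf 1$. We thus obtain a $2\varepsilon_0\mathbf 1$-system on $G^{\otimes r}$.

Each basis vector $v$ lies in some $G_{i_1}\otimes\dots\otimes G_{i_r}$. Call $(i_1,\dots,i_r)$ its *address*. An operator has *range* $\lambda$ if its nonzero entries change the address by at most $\lambda$ in the $\ell^1$ norm. By (3), each level of the tree increases the range by at most $2$. So the operator at the root has range $2k$, whatever the value of $q$.

### 3.3 Making the square exact

Move to $\mathbb R^{2n}$ by replacing each position $p(v)$ with $(p(v),p(v))$. Now let $e_1,\dots,e_{2n}$ be the standard basis of $\mathbb R^{2n}$, and put $f_i=e_i+e_{n+i}$. Our operator satisfies the following condition with $j=n$.

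> $(\ast_j)$ The operator $T$ is odd and has shift $\varepsilon_0\mathbf 1$. Each nonzero entry of $1-T^2$ has displacement at most $2\varepsilon_0\mathbf 1-f_i$ for some $1\le i\le j$.

In particular, $(\ast_0)$ implies $T^2=1$.

**Lemma 7.** Suppose $(V,T)$ satisfies $(\ast_j)$ with $j\ge1$, and $T$ has range $\lambda$. For each basis vector $v$, add a copy $v^\sharp$ with the opposite parity, the same address, and position $p(v)+\varepsilon_0\mathbf 1-e_j$. The enlarged space carries an operator of range $2\lambda$ satisfying $(\ast_{j-1})$.

*Proof.* Partition the nonzero entries of $1-T^2$ to write $1-T^2=E+E'$. Here $E$ has shift $2\varepsilon_0\mathbf 1-f_j$, and each nonzero entry of $E'$ has displacement at most $2\varepsilon_0\mathbf 1-f_i$ for some $i<j$. Both operators are even and have range $2\lambda$.

On $V\oplus V^\sharp$, put
$$
T'=\begin{pmatrix}T&E\\1&-T\end{pmatrix},\qquad\text{so that}\qquad
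T'^2=\begin{pmatrix}1-E'&[T,E]\\0&1-E'\end{pmatrix}.
$$
The block $1:V\to V^\sharp$ has shift $\varepsilon_0\mathbf 1-e_j$. The block $E:V^\sharp\to V$ has shift $\varepsilon_0\mathbf 1-e_{n+j}$. Hence $T'$ is odd, has shift $\varepsilon_0\mathbf 1$, and has range $2\lambda$.

The diagonal blocks of $1-T'^2$ satisfy the required bound. For the corner block, $T$ commutes with $1-T^2$, so $[T,E]=-[T,E']$. If $j=1$, this is zero.

If $j>1$, consider a nonzero entry of $[T,E]$ as an operator on $V$. Its displacement is at most $3\varepsilon_0\mathbf 1-f_j$. It is also at most $3\varepsilon_0\mathbf 1-f_i$ for some $i<j$. Since $f_i$ and $f_j$ have disjoint supports, it is at most $3\varepsilon_0\mathbf 1-f_i-f_j$. As an entry from $V^\sharp$ to $V$, its displacement is therefore at most $2\varepsilon_0\mathbf 1-f_i-e_{n+j}$, as required. ∎

Apply Lemma 7 for $j=n,\dots,1$. We obtain an odd operator $T$ with $T^2=1$, shift $\varepsilon_0\mathbf 1$, and range $\lambda=2^{n+1}k$.

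Its basis consists of pairs $(v,B)$. Here $v$ is a basis vector of $G^{\otimes r}$, and $B\subseteq\{1,\dots,n\}$ records the steps at which a copy was taken. The coordinate difference $p_{n+j}(v,B)-p_j(v,B)$ is $1$ if $j\in B$ and $0$ otherwise.

### 3.4 Proof of Theorem 4

Choose an integer $\kappa\ge1$ with $\varepsilon_0+\lambda/\kappa\le\varepsilon$. None of $k,m,r,\lambda,\kappa$ depends on $q$.

For a basis vector $v$ with address $(i_1,\dots,i_r)$, define
$$
h(v)=\sum_{u=1}^r\max\{0,\ i_u-(2J+1)\}.
$$
Add $h(v)/\kappa$ to each of the last $n$ coordinates of $(v,B)$. Nonzero entries of $T$ change $h$ by at most $\lambda$, so $T$ has shift $\varepsilon\mathbf 1$ for the new positions. These positions satisfy
$$
p_{n+j}(v,B)-p_j(v,B)=1_{j\in B}+\frac{h(v)}\kappa\qquad(1\le j\le n).\tag{4}
$$

Consider the two sets of basis vectors
$$
A=\{(v,\varnothing):h(v)=0\},\qquad W=\{(v,\varnothing):0<h(v)<\kappa\}.
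$$
All the differences in (4) vanish on $A$. At any basis vector whose distance from a member of $A$ is less than $\frac12$, all these differences are less than $1$. By (4), such a vector lies in $A\cup W$.

The set $A$ is the basis of $\big(\bigoplus_{i\le2J+1}G_i\big)^{\otimes r}$. By Lemma 5(3), its even and odd parts satisfy
$$
|A^+|-|A^-|=q^r .
$$
Each member of $W$ has at least one address coordinate strictly between $2J+1$ and $2J+1+\kappa$. Hence
$$
|W|\le r\kappa(m+1)(\dim G)^{r-1}=O(q^{r-1}),
$$
where the implied constant does not depend on $q$.

Choose $q$ so large that $|W|<q^r$. A bijection $V^+\to V^-$ moving every position by less than $\frac12$ would map $A^+$ injectively into $A^-\cup W$. This is impossible, since $|A^+|>|A^-|+|W|$. ∎

## 4. The lower bounds

Take $V$, $p$ and $T$ from Theorem 4.

**Proof of Theorem B.** Write a point $z\in\mathbb R^{2n}$ as $(x,y)$ with $x,y\in\mathbb R^n$. For a large number $\Lambda$, associate to each $z\in p(V)$ a module $I_z$, defined in the four cases as follows:

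1. the free module $F_z$;
2. the hook $H_{x,\,y+\Lambda\mathbf 1}$;
3. the indicator module of the rectangle $\prod_i[x_i,\,y_i+\Lambda)$;
4. the indicator module of the upset of $\mathbb R^2$ generated by the points $(z_i+i\Lambda,\ z_i-i\Lambda)$ for $1\le i\le2n$.

The correspondence between free modules and rectangles comes from [B1]. The encoding by staircases follows the idea of [BBK].

Since $p(V)$ is finite, we can take $\Lambda$ so large that, for all $z,z'\in p(V)$ and $0\le\delta\le\max(1,2\varepsilon)$,
$$
\operatorname{Hom}(I_z,I_{z'}[\delta])\ne0\iff z'\le z+\delta\mathbf 1.\tag{5}
$$
In case 1 this is immediate. In cases 2 and 3, a nonzero morphism requires $x'\le x+\delta\mathbf 1$ for the generator and $y'\le y+\delta\mathbf 1$ for the relations. For large $\Lambda$ these conditions also suffice, since the target is then nonzero at $x$. In case 4, a nonzero morphism exists exactly when the first upset is contained in the shifted second one. For large $\Lambda$, corners with different indices are incomparable, so this containment is the coordinatewise inequality in (5).

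In every case the modules are subquotients of a constant functor. When the inequality in (5) holds, the identity of $\mathbb K$ induces a nonzero morphism, and these induced morphisms are compatible with composition. For $z=z'$ the induced morphism is $\eta_\delta$.

Put
$$
M=\bigoplus_{v\in V^+}I_{p(v)},\qquad N=\bigoplus_{w\in V^-}I_{p(w)} .
$$
Because $T$ has shift $\varepsilon\mathbf 1$, its two blocks define morphisms $M\to N[\varepsilon]$ and $N\to M[\varepsilon]$. Because $T^2=1$, these form an $\varepsilon$-interleaving.

Suppose the barcodes had a $\delta$-matching with $\delta<\frac12$. The map $\eta_{2\delta}$ is nonzero on every summand. So every summand is matched, and both interleaving morphisms of each matched pair are nonzero. By (5), matched positions are at distance at most $\delta$. This contradicts Theorem 4. ∎

The lower bounds in the table follow by letting $\varepsilon$ decrease to $\frac1{2n}$. A direct sum of hooks is its own minimal hook resolution, so $d_B^{\rm rk}=d_B$ in case 2. Likewise $d_B^\beta=d_B$ in case 1. For free modules in an odd number of parameters, append a zero coordinate to every position. Case 4 shows that no inequality $d_B\le c\,d_I$ holds for upset-decomposable modules, even in two parameters.

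**Proof of Corollary C.** Given $c\ge1$, choose $n>c$ and $\varepsilon$ with $\frac1{2n}<\varepsilon<\frac1{2c}$. Form the CI problem on $V^+\sqcup V^-$ with an edge $v\to w$ whenever $T_{wv}\ne0$. The two blocks of $T$ are a solution.

A simple solution of the $c$-weakening would give a bijection $\sigma:V^+\to V^-$ with directed paths of length at most $c$ from $v$ to $\sigma v$ and back, for every $v$. Each edge raises every coordinate by at most $\varepsilon$. Hence $\|p(\sigma v)-p(v)\|_\infty\le c\varepsilon<\frac12$ for all $v$, contradicting Theorem 4. ∎

For $n\ge3$, the exact optimal constant for signed persistence diagrams remains open within the interval $[n,\,2n-1]$.
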